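\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{oftp}{Organization of this paper}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
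\newcommand{\GL}{\mathrm{GL}}
\newcommand{\si}{\mathrm{ss}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\length}{length}

\title[Intersections of supersingular components]{Intersections of supersingular components of the Shimura variety for $\GU(r,s)$ over a ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35}
\keywords{Unitary Shimura varieties, Rapoport--Zink spaces, supersingular loci}

\begin{document}

\begin{abstract}
We consider the supersingular locus of the Shimura variety for $\GU(r,s)$ at an odd ramified prime, with special maximal parahoric level. In every signature we determine which pairs of irreducible components meet in a point and which meet in an irreducible curve, and we count these pairs exactly. We also prove a product formula for arbitrary pairwise intersections. In signature $(n-2,2)$ with $n$ even, we describe all points of each component and compute the dimension of every pairwise intersection. For $\GU(2,2)$ our counts correct two upper bounds of Oki and show that a third one is attained.
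\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the way in which the irreducible components of the supersingular locus of a unitary Shimura variety meet one another at a ramified prime.

We first fix the objects. Let $L$ be an imaginary quadratic field and $\mathbf{G}$ the similitude group of an $L/\Q$-hermitian space of signature $(r,s)$, where $r\geq s\geq 1$ and $n:=r+s\geq 3$. Let $p$ be an odd prime and $K=K_pK^p$ a level such that $K_p$ is the stabilizer of a self-dual lattice chain. Rapoport and Zink \cite{RZ} define an integral model of the Shimura variety as a moduli space of abelian varieties. We write $\sS_K^{\mathrm{loc}}$ for the closure of its generic fiber, and $\sS_K^{\si}$ for the supersingular locus of the geometric special fiber of $\sS_K^{\mathrm{loc}}$.

Suppose that $p$ is inert and $K_p$ is hyperspecial. The components and their intersections were found by Vollaard and Wedhorn \cite{VW} for $s=1$, and by Howard and Pappas \cite{HP} for $(r,s)=(2,2)$. For $s=2$, Fox and Imai \cite{FI} describe the components and many of their intersections, including all of them when $n\leq 6$.

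Suppose next that $p$ is ramified. The case $s=1$ is treated by Rapoport, Terstiege and Wilson \cite{RTW}, by Wu \cite{Wu}, and by He, Luo and Shi \cite{HLS}. Trentin \cite{Tr} describes the components in signature $(4,2)$ at the self-dual level, which is not special. For $(r,s)=(2,2)$ and special level, Oki \cite[Theorems 1.3, 1.4]{Oki} shows that two distinct components are disjoint or meet in a point or in a rational curve, and he states upper bounds for the number of components which meet a given one in each way.

In arbitrary signature and at special level, the \emph{set} of components is understood through the general theory of affine Deligne--Lusztig varieties. This is due to Xiao--Zhu \cite{XZ}, Nie \cite{Nie}, Zhou--Zhu \cite{ZZ}, He--Zhou--Zhu \cite{HZZ} and Hamacher \cite{Ham}; see also \cite{vdH}. Here we extend Oki's theorems on intersections to all signatures.

\subsection{Main results}\label{main}

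Assume that $p$ is ramified in $L$, that $\mathbf{G}\otimes\Q_p$ is quasi-split, and that $K_p$ is a special maximal parahoric subgroup. Put $m:=\lfloor n/2\rfloor$. There are three cases, and with each we associate a root system of rank $\ell$:
\[
\begin{array}{c|l|c|c|c}
\text{case}& &\ell&\text{type}&\alpha_\ell\\ \hline
\text{(I)}&n\text{ even},\ s\text{ even}&m&C_\ell&2\ep_\ell\\
\text{(II)}&n\text{ even},\ s\text{ odd}&m-1&B_\ell&\ep_\ell\\
\text{(III)}&n\text{ odd}&m&B_\ell&\ep_\ell
\end{array}
\]
Here $\ep_i$ is the standard basis of $\R^\ell\subset\R^m$, and the other simple roots are $\alpha_i=\ep_i-\ep_{i+1}$. We put $\omega_j:=\ep_1+\dots+\ep_j$ and $|\xi|_j:=\xi_1+\dots+\xi_j$.

A \emph{word of length $s$} is a vector $w\in\{0,\pm1\}^m$ with exactly $s$ non-zero entries such that
\begin{itemize}
\item $|w|_j\geq 0$ for all $j$, and $|w|_j=0$ whenever $w_j=0$,
\item $|w|_\ell=0$ if $n$ is even, and $w_m=1$ in case (II).
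\end{itemize}
A \emph{peak} of $w$ is an index $k$ with $(w_k,w_{k+1})=(1,-1)$; it satisfies $k<\ell$. Put
\[
\nu_w:=\sum_{k\text{ peak}}\omega_k+\begin{cases}\hf\omega_\ell&\text{if }w_m=1,\\0&\text{otherwise.}\end{cases}
\]
This is a non-empty sum of distinct fundamental weights. Every irreducible component of $\sS_K^{\si}$ has dimension $\lfloor rs/2\rfloor$ and has a \emph{type}, which is a word of length $s$ (Theorem \ref{irr}).

Let $\kappa\in\R^\ell$ be a dominant weight, and let $m_c$ be the number of entries of $\kappa\in\R^m$ equal to $c$. Put
\[
\mathsf{N}(\kappa):=p^{\sum_i(n+1-2i)\kappa_i}\,\frac{\psi_m}{\psi_{m_0}\prod_{c>0}\varphi_{m_c}},\qquad \varphi_j:=\prod_{i=1}^j(1-p^{-i}),
\]
where $\psi_j:=\prod_{i=1}^{j}(1-p^{-2i})$ in cases (I), (III) and $\psi_j:=(1+p^{-j})\prod_{i=1}^{j-1}(1-p^{-2i})$ in case (II).

In the following statements $K^p$ is sufficiently small, and all varieties are taken up to perfection.

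\begin{thm}\label{A}
Let $C$ be an irreducible component of $\sS_K^{\si}$ of type $w$.
\begin{enumerate}
\item The components $C'$ which meet $C$ fall into classes indexed by the pairs $(w',\kappa)$, where $w'$ is a word of length $s$ (the type of $C'$) and $\kappa$ is a dominant weight such that
\[
\beta:=\nu_w+\nu_{w'}-\kappa\in\textstyle\sum_i\Z_{\geq0}\,\alpha_i .
\]
The class $(w',\kappa)$ has exactly $\mathsf{N}(\kappa)$ elements, and the class $(w,0)$ is $\{C\}$.
\end{enumerate}
Call a connected component of the support of $\beta$ in the Dynkin diagram \emph{essential} if neither $\nu_w$ nor $\nu_{w'}$ is orthogonal to it. Let $\beta^\circ$ be the part of $\beta$ supported on the essential components, and let $C'$ be in the class $(w',\kappa)$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\beta^\circ=0$, then $C\cap C'$ is a single point. Otherwise $\dim(C\cap C')\geq1$.
\item The intersection $C\cap C'$ is an irreducible curve if and only if
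\begin{itemize}
\item $\beta^\circ$ is a simple root, or
\item $n$ is odd, $\beta^\circ=\ep_k$, and both $\nu_w$ and $\nu_{w'}$ have exactly $k$ non-zero entries.
\end{itemize}
It is then isomorphic to $\P^1$. In case (I) there are no other $1$-dimensional intersections.
\end{enumerate}
\end{thm}

For $s=2$ and $n$ even we determine all dimensions. The words are then $\alpha_1,\dots,\alpha_{m-1}$, and $\nu_{\alpha_k}=\omega_k$.

\begin{thm}\label{B}
Let $n$ be even and $s=2$. Let $C$ be of type $\alpha_k$ and $C'$ in the class $(\alpha_{k'},\kappa)$, where $k\leq k'$. Write $\kappa=(2^a,1^b,0^c)$, so that $a\leq k$ and $g:=(k+k'-b)/2-a$ is a non-negative integer. Then
\[
\dim(C\cap C')=\begin{cases}
0&\text{if }a=k,\\
b+2g-1&\text{if }a<k\text{, and }g=0\text{ or }g\geq c,\\
b+2c-2-\max\{0,g+a-k\}&\text{if }a<k\text{ and }0<g<c.
\end{cases}
\]
\end{thm}

\begin{cor}\label{C}
Let $(r,s)=(2,2)$. An irreducible component of $\sS_K^{\si}$ meets exactly $p^3(p+1)(p^2+1)$ components in a point and exactly $p(p+1)(p^2+1)$ components in a line. A component of the second basic locus of \cite{Oki}, which lies outside $\sS_K^{\mathrm{loc}}$, meets exactly $p(p^2+1)$ other components.
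\end{cor}

\begin{rem}
The bound of \cite[Theorem 1.4 (ii)]{Oki} is therefore attained. The bounds $p(p+1)(p^2+1)$ and $(p+1)(p^2+1)$ printed in the arXiv version of \cite[Theorem 1.3 (ii)]{Oki} are too small, and must be replaced by the first two numbers above. This can also be read off from Oki's stratification. Each of the $(p+1)(p^2+1)$ lines on $C$ lies on $p$ further components. Each of the $(p+1)(p^2+1)$ non-smooth points of the model on $C$ lies on $(p+1)(p^2+1)$ components, and all but $1+p(p+1)$ of these meet $C$ only at that point.
\end{rem}

\subsection{Results on the Rapoport--Zink spaces}

By $p$-adic uniformization, the results above reduce to statements about an open and closed part $X$ of a Rapoport--Zink space. The points of $X$ are vertices of a Bruhat--Tits building, which carries a Frobenius $\tau$ and a vector-valued distance $d$. The components of $X$ are varieties $Z_w(z)$ indexed by a word $w$ and a $\tau$-fixed vertex $z$, and the weight $\kappa$ in Theorem \ref{A} is $d(z,z')$. Besides the local forms of Theorems \ref{A} and \ref{B}, we prove the following.

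\begin{thm}
\begin{enumerate}
\item (Theorem \ref{prod}) A non-empty intersection $Z_w(z)\cap Z_{w'}(z')$ is a product of intersections of the same kind, one for each connected component of the support of $\beta$.
\item (Theorem \ref{eqn}) Let $n$ be even and $s=2$. A point $M\in X$ lies on $Z_{\alpha_k}(z)$ if and only if there is $i\geq0$ such that $d(z,M)=\omega_{k-2i}$ and $\varpi M\subset\tau^tM$ for $1\leq t\leq i+1$.
\end{enumerate}
\end{thm}

We outline the proofs. The variety $Z_w(z)$ is defined as a closure, and the difficulty is to control its boundary. Deleting a peak from $w$ gives a subvariety of $Z_w(z)$ with a different center. By repeating this we reach classical Deligne--Lusztig varieties, and so we find points, lines and surfaces in the boundary. Upper bounds come from the product formula. For $s=2$ we compute the whole boundary by a valuative argument, which uses that Frobenius multiplies the order of a pole by $p$.

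The construction of the components in Section \ref{comp} is an explicit form of that of \cite{XZ} and \cite{Nie}, written with folded paths in the manner of Gaussent and Littelmann \cite{GL}. The proof of their irreducibility adapts the method of Bonnaf\'e and Rouquier \cite{BR}. We claim no novelty for the parametrization itself. That higher powers of Frobenius occur in intersections of components was observed in the inert case in \cite{FI}.

\begin{rem}
We do not obtain the dimension of every intersection when $s\geq3$, or when $s=2$ and $n$ is odd. We also do not study the scheme structure of the intersections before perfection.
\end{rem}

\begin{oftp}
Section \ref{rz} describes $X$ in terms of the building, and Section \ref{comp} constructs its components. Section \ref{sub} exhibits subvarieties of a component. Section \ref{int1} contains the non-emptiness criterion and the product formula. Section \ref{two} treats the signature $(n-2,2)$, and Section \ref{int2} classifies the small intersections in every signature. The global results are deduced in Section \ref{glob}.
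\end{oftp}

\begin{nota}
We put $\F:=\overline{\F}_p$ and denote its Frobenius by $\sigma$. A scheme over $\F$ is replaced by its perfection and identified with its set of $\F$-points; ``smooth'' means the perfection of a smooth scheme. Vectors in $\R^m$ are also viewed as linear forms. A vector $\xi$ is \emph{dominant} if $\xi_1\geq\dots\geq\xi_m\geq0$, and $\xi^+$ is the dominant vector obtained from $\xi$ by a signed permutation. We write $\xi\preceq\eta$ if $|\xi|_j\leq|\eta|_j$ for all $j$. The Weyl group and the root lattice of the root system of Section \ref{main} are $W$ and $Q$.
\end{nota}

\section{Rapoport--Zink spaces for a ramified $\GU(r,s)$}\label{rz}

\subsection{The building}

Let $F/\Q_p$ be a ramified quadratic extension with uniformizer $\varpi=-\overline{\varpi}$. Let $(V,h)$ be an $F/\Q_p$-hermitian space of dimension $n$ and Witt index $\ell$. Put $\breve V:=V\otimes\breve\Q_p$, $\tau:=\mathrm{id}\otimes\sigma$ and $G:=\mathrm{SU}(V)(\breve\Q_p)$. We recall standard facts on the building $\cB$ of $G$; see \cite{BT,Tits}.

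A \emph{frame} is a basis $e_{\pm1},\dots,e_{\pm m}$ of $\breve V$, together with $e_0$ if $n$ is odd, with the following properties. We have $h(e_i,e_j)=\delta_{i,-j}$, except that $h(e_0,e_0)$ is only required to be a unit. All $e_i$ are fixed by $\tau$, except that $\tau e_{\pm m}=e_{\mp m}$ in case (II). A frame defines an apartment $\cA=\R^m$. The point $x\in\cA$ is the valuation
\[
v_x\Bigl(\sum a_ie_i\Bigr)=\min_i(\mathrm{ord}_\varpi(a_i)+x_i),\qquad x_{-i}:=-x_i,\quad x_0:=0 .
\]
The fixed set $\cB^\tau$ is the building of $G^\tau$, and its apartments are the sets $\cA^\tau=\R^\ell$.

The walls of $\cA$ are the hyperplanes on which some $\ep_i\pm\ep_j$ takes a given value in $\Z$, or some $\ep_i$ takes a given value in $\hf+\Z$ ($n$ even) or in $\hf\Z$ ($n$ odd). For each \emph{direction} $\gamma\in\{\pm\ep_i\pm\ep_j,\pm\ep_i\}$ there is a root group $U_\gamma$, whose elements fix half-apartments $\{\gamma\leq c\}$. Let $U$ be the group generated by the $U_\gamma$ with $\gamma$ positive, where $\gamma=\ep_m$ is omitted in case (II). It is stable under $\tau$.

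For a subgroup $H\subset G$ and a finite set $\Theta\neq\emptyset$ in $\cA$, let $H_\Theta$ be the pointwise stabilizer. Since $\mathrm{SU}(V)$ is simply connected, $G_\Theta$ is a connected pro-algebraic group. The same holds for $U_\Theta$, which is the product of the $U_{\gamma,\Theta}$ in any order. For $\Theta\subset\Theta'$, the dimension of $G_\Theta/G_{\Theta'}$ is the number of half-apartments which contain $\Theta$ but not $\Theta'$. For $U_\Theta/U_{\Theta'}$ one counts only the directions occurring in $U$. We apply Lang's theorem to these groups after dividing by a small congruence subgroup, without further mention.

For $x,y\in\cB$ put $d(x,y):=(y-x)^+$, computed in any apartment containing both points. The number $|d(x,y)|_j$ is the maximum of $v_x-v_y$ on $\bigwedge^j\breve V\setminus\{0\}$. Hence
\begin{equation}\label{tri}
d(x,z)\preceq d(x,y)+d(y,z).
\end{equation}
The Euclidean length of $d$ is the CAT(0) metric of $\cB$.

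\subsection{The Rapoport--Zink space}

The special vertices of $\cA$ are the points of $(\hf+\Z)^m$ and, if $n$ is odd, those of $\Z^m$. They correspond to the (almost) $\varpi$-modular and the self-dual lattices respectively. Let $\Gr$ be the $G$-orbit of a special vertex of the type of $K_p$. It is an affine Grassmannian, in which the sets $\{x\mid d(z,x)\preceq\nu\}$ are closed. The set $\Gr\cap\cA$ is a coset of $\Z^m$ if $n$ is odd, and of $\{\xi\in\Z^m\mid |\xi|_m\in2\Z\}$ if $n$ is even. Put
\[
X:=\{x\in\Gr\mid d(x,\tau x)\preceq\omega_s\}.
\]

\begin{prop}\label{dieu}
The perfection of the reduced Rapoport--Zink space which uniformizes $\sS_K^{\si}$ is a disjoint union of copies of $X$, permuted transitively by $\GU(V)(\Q_p)$.
\end{prop}

\begin{proof}
This is well known. The isocrystal of a supersingular point is of the form $\breve V$, where $\tau$ is a unit multiple of $\varpi^{-1}\mathbf{F}$ \cite[\S2]{RTW}. The points of height $0$ are the lattices $M$ of the given type whose Hodge filtration $\varpi\tau^{-1}M/pM$ lies in the flat local model. As a set, the special fiber of that model is the Schubert variety of $\omega_s$ \cite{PR,Sm}. So the condition is $d(M,\tau M)=\omega_{s'}$ with $s'\leq s$, and with $s'\equiv s\bmod 2$ if $n$ is even. For even $n$, the integer $s'$ is even if and only if $V$ is split \cite[Lemma 3.3]{RSZ}. Thus $V$ has Witt index $\ell$, and the parity condition is then automatic. Multiplication by $\varpi$ permutes the heights transitively. For even $n$ the $\varpi$-modular lattices form two $G$-orbits, which are exchanged by a unitary element of determinant $-1$. The description of points is an isomorphism of perfect schemes by \cite[Proposition 3.11]{Zhu}, applied to $\GL_{2n}$.
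\end{proof}

For $\xi\in\cA^\tau$ we write $[\xi]$ for the nearest point of $\Gr$ in the following situations. In cases (I) and (III), $\xi\in\Gr$ and $[\xi]=\xi$. In case (II), $\xi\in(\hf+\Z)^\ell$ and $[\xi]$ is one of $\xi\pm\hf\ep_m$.

\subsection{Sets of weights}

For a dominant weight $\lambda$ put $\Pi(\lambda):=\{\xi\in\lambda+Q\mid\xi^+\preceq\lambda\}$. This is the set of weights of the irreducible representation of highest weight $\lambda$. Therefore
\begin{equation}\label{sum}
\Pi(\lambda+\lambda')=\Pi(\lambda)+\Pi(\lambda'),\qquad \Pi(\lambda)=-\Pi(\lambda).
\end{equation}
The next lemma is a signed version of the inductive step in the Gale--Ryser theorem.

\begin{lem}\label{gale}
Let $a<\ell$ and $\lambda_a>0$. If $\kappa\in\Pi(\lambda+\omega_a)$ is dominant, then $\kappa-\omega_a\in\Pi(\lambda)$. Hence $\Pi(\lambda+\omega_a)=\Pi(\lambda)+W\omega_a$.
\end{lem}

\begin{proof}
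Put $S_c(\xi):=\sum_i\max\{|\xi_i|-c,0\}$. The relation $\xi^+\preceq\lambda$ implies $S_c(\xi)\leq S_c(\lambda)$ for all $c\geq0$, and it follows from these inequalities for $c\in\{\lambda_1,\dots,\lambda_\ell\}$. Fix such a $c$; then $\kappa_i-c\in\Z$ for $i\leq\ell$. If $\kappa_a>c$, then
\[
S_c(\kappa-\omega_a)=S_c(\kappa)-a\leq S_c(\lambda+\omega_a)-a\leq S_c(\lambda).
\]
Otherwise let $j<a$ be the number of entries of $\kappa$ greater than $c$. The first $j$ terms of $S_c(\kappa-\omega_a)$ add up to $|\kappa|_j-j-jc\leq|\lambda|_j-jc$. A later term vanishes unless $c=0$ and $j<i\leq a$, and then it equals $1\leq\lambda_i$.
\end{proof}

\section{Irreducible components}\label{comp}

\subsection{Varieties of folded paths}

Let $x\in\Gr\cap\cA$, and let $w\in\{0,\pm1\}^m$ have $s$ non-zero entries. In case (II) assume $x_m=\hf$ and $w_m=1$. Then $y:=x-\hf w$ is fixed by $\tau$, and $x,y$ lie in a common closed alcove. Take $z\in\cA^\tau$ such that $x-z$ and $y-z$ are dominant. For a $\tau$-stable subgroup $H\subset G_z$ put
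\[
\Omega(H):=\{g\in H\mid g^{-1}\tau(g)\in H_yH_{\tau x}\},\qquad Y(H):=\{(gx,gy)\mid g\in\Omega(H)\}.
\]

\begin{lem}\label{dim}
Let $H=G_z$ or $H=U_z$. Then $\Omega(H)$ and $Y(H)$ are smooth, and $H^\tau$ permutes their connected components transitively. The dimension of $Y(H)$ is
\[
\dim H_x/H_{x,y}+\dim H_y/H_{x,y}=\Bigl\lfloor\frac{rs}2\Bigr\rfloor-\sum_{w_j=0}|w|_j-\begin{cases}\hf|w|_\ell&\text{if $n$ is even},\\0&\text{if $n$ is odd}.\end{cases}
\]
\end{lem}

\begin{proof}
The set $H_yH_{\tau x}$ is an orbit of a connected group, and the Lang map makes $\Omega(H)$ a Galois cover of it with group $H^\tau$. We have $Y(H)=\Omega(H)/H_{x,y}$, and $\tau$ carries $H_x,H_{x,y}$ to $H_{\tau x},H_{\tau x,y}$. This gives everything except the displayed equality.

A half-apartment which contains $z$, and whose direction does not occur in $U$, contains $x$ and $y$. So we may take $H=U_z$. Then $\dim H_x/H_{x,y}$ is the number of positive $\gamma$ with $\gamma(w)<0$. Next, $\dim H_y/H_{x,y}$ is the number of positive $\gamma=\ep_i\pm\ep_j$ with $\gamma(w)=2$, increased by $\#\{i\mid w_i=1\}$ if $n$ is odd.

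A pair $i<j$ contributes $1$ to the sum if $w_j\neq0$. It contributes $1-w_i$ if $w_i\neq0=w_j$, and $0$ if $w_i=w_j=0$. In total the pairs give $\binom s2+s(m-s)-\sum_{w_j=0}|w|_j$. The directions $\ep_i$ give $(s-|w|_m)/2$ if $n$ is even, and $s$ if $n$ is odd.
\end{proof}

\subsection{Construction of the components}

Let $w$ be a word of length $s$. Put $\tilde\nu_w:=\nu_w+\hf\ep_m$ in case (II), and $\tilde\nu_w:=\nu_w$ otherwise. The patterns $(1,0)$ and $(0,-1)$ do not occur in $w$, so $\tilde\nu_w-\hf w$ is dominant.

\begin{dfn}
A \emph{center} for $w$ is a point $z\in\cB^\tau$ such that $d(z,x)=\tilde\nu_w$ for some $x\in\Gr$. Let $\widetilde Z_w(z)$ be the set of $(x',y')\in\Gr\times\cB$ with
\[
d(z,x')=\tilde\nu_w,\quad d(z,y')=\tilde\nu_w-\hf w,\quad d(x',y')=d(\tau x',y')=\hf\omega_s .
\]
We define $Z_w(z)$ as the closure of its image in $\Gr$.
\end{dfn}

By \eqref{tri} we have $Z_w(z)\subset X$. A center is a special vertex of $\cB^\tau$, and $Z_w(z)$ is stable under $G_z^\tau$. This group induces $W$ on any apartment $\cA^\tau\ni z$. For a frame with $z\in\cA$ we always put
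\[
x:=z+\tilde\nu_w=[z+\nu_w],\qquad y:=x-\hf w .
\]
In case (II) we first exchange $e_m$ and $e_{-m}$ if necessary, so that $x\in\Gr$.

\begin{prop}\label{con}
We have $\widetilde Z_w(z)=Y(G_z)$. The variety $Z_w(z)$ is irreducible of dimension $\lfloor rs/2\rfloor$, the image of $Y(U_z)$ is dense in it, and it determines $w$ and $z$.
\end{prop}

\begin{proof}
Put $P:=G_z$, and let $(x',y')\in\widetilde Z_w(z)$. The points $x',y'$ lie in a closed alcove. An element of $P$ moves this alcove into the positive chamber of $\cA$ cut out by the walls through $z$. The distances from $z$, and in case (II) the condition $x'\in\Gr$, then force $(x',y')=(x,y)$. Likewise $(\tau x',y')\in P\cdot(\tau x,y)$. This proves $\widetilde Z_w(z)=Y(P)$.

We show that $\Omega(P)$ is connected. Let $\Gamma\subset P^\tau$ be the stabilizer of the connected component of $1$. By Lemma \ref{dim} it is enough to prove $\Gamma=P^\tau$. If a connected subset of $\Omega(P)$ contains $1$, then its $\tau$-fixed elements lie in $\Gamma$. This applies to $P_y$ and $P_{x,\tau x}$. Let $N_{\pm i}$ be the intersection of $P$ with the root group, relative to $\cA^\tau$, of direction $\pm\alpha_i$. As $z$ is special in $\cB^\tau$, the group $P^\tau$ is generated by the $N_{\pm i}^\tau$ and by elements fixing $\cA^\tau$ pointwise. The latter lie in $P_y$. Except for $i=\ell$ in case (II), the root $\alpha_i$ vanishes on $x-z$ and $\tau x-z$, or else on $y-z$. So $N_{\pm i}^\tau\subset\Gamma$.

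In the excepted case, $N:=N_{\pm\ell}$ has the central subgroup $N^0:=U_{\pm\ep_\ell,z}$. We have $N/N^0=N'\times\tau N'$, where $N':=U_{\pm(\ep_\ell+\ep_m),z}$. The last two entries of $\tau x-z$ are $(\hf,-\hf)$, so $N'N^0\subset P_{\tau x}$. The preimage in $N$ of $\{(g,\tau g)\mid g\in N'\}$ is therefore a connected subset of $\Omega(P)$, and it contains $N^\tau$. Hence $\Gamma=P^\tau$, and $Y(P)$ is irreducible.

Next we find a point with $d(x',\tau x')=\omega_s$. Match each entry $-1$ of $w$ with an earlier entry $1$, and pair off the remaining entries $1$ as far as possible. A pair $(i,j)$ gives the positive direction $w_i\ep_i+w_j\ep_j$. In case (III) a leftover index $i$ gives the direction $\ep_i$. In case (II) the leftover index is $m$, and we ignore it. For each of these directions $\gamma$ choose an element of $U_\gamma$ whose fixed set in $\cA$ is exactly $\{\gamma\leq\gamma(y)\}$. These elements act on mutually orthogonal summands of $\breve V$. Computing in each summand, we see that their product $u\in P_y$ satisfies $d(x,u\tau x)=\omega_s$. By Lang's theorem $u=g^{-1}\tau(g)$ with $g\in P$, and $x':=gx$ is as required.

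Thus $d(x',\tau x')=\omega_s$ on a dense open subset of $Y(P)$. There $y'$ is the midpoint of $x'$ and $\tau x'$, so the projection to $\Gr$ is injective. Lemma \ref{dim} now gives the dimension and the density of $Y(U_z)$. The stabilizer of $Z_w(z)$ in $G^\tau$ is bounded and contains the maximal bounded subgroup $G_z^\tau$, so it determines $z$. Finally $\hf w=d(z,x')-d(z,y')$ at a general point.
\end{proof}

\begin{thm}\label{irr}
The irreducible components of $X$ are the $Z_w(z)$, where $w$ is a word of length $s$ and $z$ is a center for $w$. We call $w$ the \emph{type} of $Z_w(z)$.
\end{thm}

\begin{proof}
Put $\cB_0:=\cA$ in cases (I), (III). In case (II) put $\cB_0:=\R^\ell\times\mathcal T$, where $\mathcal T$ is the tree of the plane $\langle e_m,e_{-m}\rangle$. By the Iwasawa decomposition, each $U$-orbit in $\cB$ meets $\cB_0$ in one point, and each closed alcove is moved into $\cB_0$ by an element of $U$.

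Let $x'\in X$, and let $y'$ be the midpoint of $x'$ and $\tau x'$. Write $(x',y')=g(x,y)$ with $g\in U$ and $x,y\in\cB_0$. Then also $(\tau x',y')\in U\cdot(\tau x,y)$, so $g^{-1}\tau(g)\in U_yU_{\tau x}$. In case (II), the only fixed point of $\tau$ on $\mathcal T$ is the midpoint of an edge. The images of $x$ and $\tau x$ in $\mathcal T$ are within $\hf$ of that of $y$, so they are the two ends of this edge. Hence $x,y\in\cA$ in all cases, and $y=x-\hf w$ for a vector $w\in\{0,\pm1\}^m$ with $s'\leq s$ non-zero entries. In case (II) we may assume $x_m=\hf$ and $w_m=1$.

For $j\leq\ell$ the function $\xi\mapsto v_\xi(e_{-1}\wedge\dots\wedge e_{-j})$ on $\cB$ is concave, invariant under $U$ and $\tau$, and equal to $-|\xi|_j$ on $\cA$. Hence $|w|_j\geq0$. So a bounded part of $X$ is covered by the images of finitely many $Y(U_z)$ with such $w$ and with $z$ far in the antidominant direction. By Lemma \ref{dim}, applied to $s'$, these have dimension at most $\lfloor rs/2\rfloor$. Equality holds only if $w$ is a word of length $s$.

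On the other hand, $X$ is of pure dimension $\lfloor rs/2\rfloor$ (compare \cite{Ham}). Indeed, put $E:=\{x''\in U\tau x\mid d(x,x'')\preceq\omega_s\}$. For far $z$, the set $\{g\in U_z\mid g^{-1}\tau(g)\tau x\in E\}$ maps onto $E$ and onto $X\cap U_zx$ by smooth maps of the same relative dimension. Now $E$ is the intersection of a Schubert variety with a semi-infinite orbit. In case (II) this holds because enlarging $U$ by $U_{\ep_m}$ does not change $E$, as one sees in $\mathcal T$. By \cite[\S5]{AGLR}, the intersection of the Schubert variety of $\mu$ with the semi-infinite orbit of $\lambda$, if non-empty, has pure dimension $\langle\rho,\mu+\lambda\rangle$. Here $2\rho=(n+1-2i)_i$, $\mu=\omega_s$ and $\lambda=\tau x-x\in\{0,-\ep_m\}$, which gives $\lfloor rs/2\rfloor$.

Every component of $X$ therefore comes from a component of some $Y(U_z)$ with $w$ a word of length $s$. Put $z_0:=x-\tilde\nu_w$. Then $Y(U_z)$ contains $Y(U_{z_0})$, which has the same dimension. By Lemma \ref{dim}, the component is a $U^\tau$-translate of $Z_w(z_0)$. Conversely, each $Z_w(z)$ is a component by Proposition \ref{con}.
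\end{proof}

\section{Subvarieties of a component}\label{sub}

We fix $Z=Z_w(z)$ and a frame with $z\in\cA$, and put $\nu:=\nu_w$. The construction of Section \ref{comp} also applies to words of length smaller than $s$, and then gives smaller subvarieties of $\Gr$.

\subsection{Deleting peaks}

For a set $S$ of peaks of $w$, let $w(S)$ be $\sum_{k\in S}\alpha_k$, increased by $\ep_m$ if $w_m=1$. It arises from $w$ by replacing some entries by $0$. If it is non-zero, it is a word whose set of peaks is $S$.

\begin{lem}\label{del}
If $w':=w(S)\neq0$, then $Z_{w'}(z+\eta)\subset Z$ for all $\eta\in W(\nu-\nu_{w'})$.
\end{lem}

\begin{proof}
We may assume $\eta=\nu-\nu_{w'}$. Then both varieties have the same point $x$, and $U_{z+\eta}\subset U_z$. Put $y':=x-\hf w'$. Suppose that a factor $U_{\gamma,y'}$ of $U_{y'}$ does not fix $x$. By the proof of Lemma \ref{dim}, $\gamma$ involves only indices at which $w'$ is non-zero. Then $\gamma(y')=\gamma(y)$, so this factor lies in $U_y$. Hence $U_{y'}x\subset U_yx$, and $U_{y'}\tau x\subset U_y\tau x$ by applying $\tau$. So the set $\Omega(U_{z+\eta})$ for $w'$ is contained in the set $\Omega(U_z)$ for $w$. We conclude by the density in Proposition \ref{con}.
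\end{proof}

\subsection{Deligne--Lusztig varieties}

Suppose that $w=\ep_m$, in case (II) or (III). Then $G_zx$ is a variety of maximal isotropic subspaces for the reductive quotient of $G_z$, and $G_zy$ is the variety of isotropic subspaces of dimension $m-1$. The definition gives
\begin{equation}\label{spin}
Z_{\ep_m}(z)=\{x'\in G_zx\mid d(x',\tau x')\preceq\omega_1\}.
\end{equation}

\begin{lem}\label{DL}
Let $w=\alpha_k$ with $k<m$, and put $f:=z+\hf\omega_k$. Put $e:=2$ in case (I) and $e:=1$ in case (III). Then $Z$ contains
\[
D:=\{x'\in G_fx\mid d(x',\tau x')\preceq\omega_e\}.
\]
\end{lem}

\begin{proof}
The orbit $G_fx$ is a connected variety of maximal isotropic subspaces for a split group of type $D_k$ in case (I), and of type $B_k$ or $C_k$ in case (III). In case (I) it is a point if $k=1$, so we assume $k\geq2$ there. Put $\gamma:=\ep_{k-1}+\ep_k$ in case (I) and $\gamma:=\ep_k$ in case (III). This is the simple root outside the maximal parabolic subgroup fixing $x$. The variety $D$ is the closure of the Deligne--Lusztig variety of the corresponding reflection, so it is irreducible by \cite{BR}.

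Put $P:=G_z$. The big cell of $G_fx$ around $x$ is $P_fx$. It suffices to show that $gx\in Z$ for $g\in P_f$ with $gx\in D$. The point $g^{-1}\tau(g)x$ lies in the big cell and on a Schubert curve through $x$. The Levi subgroup, which is the image of $P_x$, is transitive on these curves. Hence $g^{-1}\tau(g)x\in P_xU_{\gamma,f}x$.

We claim that $U_{\gamma,f}x\subset\overline{P_xP_yx}$. In case (III) we have $\gamma(f)=\gamma(y)$, so $U_{\gamma,f}\subset P_y$. In case (I) put $\delta:=\ep_{k-1}+\ep_{k+1}$. The roots $\alpha_k$, $\delta$ and $\gamma=\alpha_k+\delta$ belong to a subgroup $\SL_3$. Parametrize the groups $U_{\alpha_k,y}\subset P_y$, $U_{\delta,x}\subset P_x$ and $U_{\gamma,f}$ by the ring of integers, and use Teichm\"uller lifts of $a,t\in\F$. The commutator relation gives
\[
u_\delta(t)u_{\alpha_k}(a)x=u_{\alpha_k}(a)u_\gamma(\pm at)x .
\]
Letting $a\to0$ with $at$ fixed proves the claim.

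If $g'\in P$ and $g'^{-1}\tau(g')x\in P_xP_yx$, then $g'P_x$ meets $\Omega(P)$, and so $g'x\in Z$. The map $P\to Px$, $g'\mapsto g'^{-1}\tau(g')x$, is open. Thus $g$ is in the closure of the set of such $g'$, and $gx\in Z$.
\end{proof}

\subsection{Points and lines}

In cases (II) and (III), an \emph{edge} is a pair $\{\xi,\xi+\ep_i\}\subset\R^\ell$. If $[\xi]$ is defined, the \emph{line} of this edge is $G_f[\xi]\cong\P^1$, where $f:=\xi+\hf\ep_i$. It is the orbit of the group generated by the $U_{\gamma,f}$ with $\gamma=\pm\ep_i\pm\ep_m$ in case (II) and $\gamma=\pm\ep_i$ in case (III). It meets $\cA$ exactly in $[\xi]$ and $[\xi+\ep_i]$, and its points satisfy $d(x',\tau x')\preceq\omega_1$.

\begin{prop}\label{pts}
The component $Z$ contains $[z+\xi]$ for every $\xi\in\Pi(\nu)$. In cases (II) and (III) it contains the line of every edge in $z+\Pi(\nu)$.
\end{prop}

\begin{proof}
Using $W$, we may assume that $\xi$ is dominant. The two ends of an edge in $\Pi(\nu)$ are not strictly separated by a hyperplane $\ep_i\pm\ep_j=0$. So we may assume that both ends are dominant, or that they are $(\xi_1,\dots,\xi_{\ell-1},\pm\hf)$ with the first one dominant.

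Suppose that $\nu$ is a fundamental weight. By Lemma \ref{del} we may assume $w=\ep_m$ or $w=\alpha_k$. In the first case $\Pi(\nu)=\{\pm\hf\}^\ell$, and the assertion follows from \eqref{spin}. In the second case the dominant elements of $\Pi(\nu)$ are the $\omega_j$ with $j\leq k$, and with $j\equiv k\bmod2$ in case (I). The corresponding points and lines lie in the variety $D$ of Lemma \ref{DL}.

In general we use induction on the number of peaks. If $\nu$ is not fundamental, let $a$ be the smallest peak. Then $\lambda:=\nu-\omega_a$ satisfies $\lambda_a>0$. By Lemma \ref{gale}, our point or edge lies in $\omega_a+\Pi(\lambda)$; for an edge of the second kind we also use $a<\ell$. Now apply Lemma \ref{del} with the peak $a$ deleted.
\end{proof}

\subsection{Faces}

For $I\subset\{1,\dots,\ell\}$, let $G^I\subset G$ be generated by the root groups, relative to $\cA^\tau$, whose directions lie in the span of $\{\alpha_i\}_{i\in I}$. Let $I_1,\dots,I_t$ be the connected components of $I$. Then $G^I=\prod G^{I_j}$. The factor $G^{I_j}$ is a special unitary group if $\ell\in I_j$, and a special linear group otherwise. The orbit $G^Ix\cong\prod G^{I_j}x$ is closed in $\Gr$. We call $Z^I:=Z\cap G^Ix$ a \emph{face} of $Z$.

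\begin{lem}\label{face}
The face $Z^I$ is the closure of $\Omega(U_z\cap G^I)x$. In particular $Z^I=\prod_jZ^{I_j}$.
\end{lem}

\begin{proof}
The closure is clearly contained in $Z^I$. Write $U=U'\rtimes(U\cap G^I)$, where $U'$ is the unipotent radical of the parabolic subgroup defined by $I$. The set $U'G^Ix$ is locally closed. Passing to the graded pieces of a lattice gives a morphism $q\colon U'G^Ix\to G^Ix$ with $q(ugx)=gx$. The projection $U\to U\cap G^I$ commutes with $\tau$ and preserves each $U_\Theta$. So $q$ maps $\Omega(U_z)x$ into $\Omega(U_z\cap G^I)x$. The former set is dense in $Z$, and $q$ is the identity on $Z^I$. This proves the first assertion. The second follows since $\Omega(U_z\cap G^I)=\prod_j\Omega(U_z\cap G^{I_j})$.
\end{proof}

\section{Intersections of components, I}\label{int1}

Let $Z=Z_w(z)$ and $Z'=Z_{w'}(z')$. Put
\[
\nu:=\nu_w,\quad\nu':=\nu_{w'},\quad\kappa:=d(z,z'),\quad\beta:=\nu+\nu'-\kappa .
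\]
Choose a frame with $z,z'\in\cA$ and $z'=z+\kappa$. By the description of $\Gr\cap\cA$, the condition that $z+\kappa$ be a center for $w'$ is equivalent to $\beta\in Q$. Write $\beta=\sum c_i\alpha_i$, and write $Z'_\beta$ for $Z'$ when $\beta$ varies.

\begin{prop}\label{meet}
We have $Z\cap Z'\neq\emptyset$ if and only if $c_i\geq0$ for all $i$.
\end{prop}

\begin{proof}
The coefficient $c_i$ is a positive multiple of $|\beta|_i$. A common point $x'$ satisfies $d(z,x')\preceq\tilde\nu_w$ and $d(x',z')\preceq\tilde\nu_{w'}$, so the condition is necessary by \eqref{tri}. If it holds, then $\kappa\in\Pi(\nu+\nu')$. By \eqref{sum} the set
\[
\Sigma:=\Pi(\nu)\cap(\kappa+\Pi(\nu'))
\]
is non-empty. For $\xi\in\Sigma$ we have $[z+\xi]\in Z\cap Z'$ by Proposition \ref{pts}.
\end{proof}

Assume from now on that all $c_i\geq0$. Let $I:=\{i\mid c_i>0\}$, with connected components $I_1,\dots,I_t$, and write $\beta=\sum\beta_j$ accordingly. Each $\nu+\nu'-\beta_j$ is dominant. Indeed, it pairs with $\alpha_i$ as $\kappa$ does if $i\in I_j$, and $\alpha_i(\beta_j)\leq0$ otherwise. We form the faces of $Z'$ with respect to the opposite chamber, so that they pass through $[z'-\nu']=[z+\nu-\beta]\in G^Ix$.

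\begin{thm}\label{prod}
We have $Z\cap Z'=Z^I\cap Z'^I$ and $Z\cap Z'_\beta\cong\prod_{j=1}^t(Z\cap Z'_{\beta_j})$.
\end{thm}

\begin{proof}
Let $x'\in Z\cap Z'$, and let $i\leq\ell$ be outside $I$. Put $E_\pm:=\langle e_{\pm1},\dots,e_{\pm i}\rangle$ and $e_\pm:=e_{\pm1}\wedge\dots\wedge e_{\pm i}$. Then
\[
v_{x'}(e_+)\geq|z'|_i-|\nu'|_i=|x|_i,\qquad v_{x'}(e_-)\geq-|z|_i-|\nu|_i=-|x|_i .
\]
Since $v_{x'}(e_+)+v_{x'}(e_-)\leq\mathrm{ord}_\varpi h(e_+,e_-)=0$, both are equalities. By Cramer's rule, the projections onto $E_\pm$ along $E_\mp^\perp$ then do not decrease $v_{x'}$. So $x'$ splits along $E_+\oplus(E_++E_-)^\perp\oplus E_-$, with the same volumes as $x$. As this holds for all $i\notin I$, and $x'\in\Gr$, we get $x'\in G^Ix$. In case (II) with $\ell\notin I$ one more remark is needed. Since $x'\in X$, its summand in $\langle e_m,e_{-m}\rangle$ is an end of the $\tau$-stable edge of $\mathcal T$, and $x'\in\Gr$ determines which end. This proves the first assertion.

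By Lemma \ref{face}, $Z^I$ and $Z'^I$ are both products inside $\prod_jG^{I_j}x$. The variety $Z'_\beta$ is the translate of $Z'_{\beta_j}$ by a $\tau$-fixed element of $\prod_{i\neq j}G^{I_i}$, and this element does not change the $j$-th factor. Hence the $j$-th factor of $Z^I\cap Z'^I$ is $Z^{I_j}\cap(Z'_{\beta_j})^{I_j}$. By the first assertion for $\beta_j$, this equals $Z\cap Z'_{\beta_j}$.
\end{proof}

\section{The case of signature $(n-2,2)$}\label{two}

In this section $n$ is even and $s=2$. We view the points of $\Gr$ and the centers as lattices, and write $Z_k(\Lambda):=Z_{\alpha_k}(\Lambda)$ for $1\leq k\leq m-1$.

\subsection{Coordinates}

After multiplying $h$ by $\varpi^{\pm1}$, our lattices are self-dual for a skew-hermitian form. Choose a $\tau$-fixed basis of $\Lambda$ whose Gram matrix is the standard alternating one. It identifies $\varpi^{-1}\Lambda/\varpi\Lambda$ with $\varpi^{-1}T\oplus T$, where $T:=\Lambda/\varpi\Lambda$ is a symplectic space defined over $\F_p$. We call a subspace of $T$ \emph{rational} if it is stable under $\sigma$.

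The lattices $M$ with $d(\Lambda,M)=\omega_j$ correspond to the pairs $(A,B)$, where $A\subset T$ is isotropic of dimension $j$ and $B$ is an alternating form on $A$. The correspondence is
\[
M/\varpi\Lambda=\{\varpi^{-1}u+v\mid u\in A,\ \langle v,\cdot\,\rangle|_A=B(u,\cdot\,)\}.
\]
We have $\tau M=(\sigma A,\sigma B)$. Let $M'=(A',B')$ be a second such lattice. Then $\varpi M\subset M'$ if and only if $A\perp A'$. In that case $d(M,M')=\omega_l$ with $l=\length M/(M\cap M')$. Intersecting the two subspaces above, we find
\begin{equation}\label{len}
l=\dim A+\dim A'-2\dim(A\cap A')+\rk\bigl((B-B')|_{A\cap A'}\bigr).
\end{equation}
So for $j\geq1$ we have $d(M,\tau M)\preceq\omega_2$ if and only if $A\perp\sigma A$ and some hyperplane of $A$, on which $B=\sigma B$, is contained in $\sigma A$.

We say that $M\in X$ has \emph{depth $\geq i$} if $\varpi M\subset\tau^tM$ for $1\leq t\leq i+1$. For $M=(A,B)$, this means that $A+\sigma A+\dots+\sigma^{i+1}A$ is isotropic.

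Suppose that $M\in X$ and $A\neq\sigma A$. The dimension of $A\cap\dots\cap\sigma^{-t}A$ drops by one at each step until the largest rational subspace $R_0\subset A$ is reached. Hence
\begin{equation}\label{str}
A=R_0\oplus\langle y_0,\dots,y_{v-1}\rangle,\qquad y_t:=\sigma^ty_0,\quad v\geq1,
\end{equation}
where the line spanned by $y_0$ in $A/R_0$ is unique.

Finally we describe specialization. Let $\K\supset\F$ be a perfect valued field with valuation ring $\cO$ and residue field $\F$, and let $(A,B)$ be a $\K$-point. Put $A_\cO:=A\cap(T\otimes\cO)$. It has a basis $u_1,u_2,\dots$ in which $B=\sum b_t\,u_{2t-1}^*\wedge u_{2t}^*$. In the limit lattice the blocks with $|b_t|>1$ disappear, and the others are reduced. In other words:
\begin{equation}\label{lim}
\begin{gathered}
\text{the specialization of $(A,B)$ is the reduction of}\\
\{u\in A_\cO\mid B(u,A_\cO)\subset\cO\},\text{ with the reduction of $B$.}
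\end{gathered}
\end{equation}

\subsection{The points of a component}

\begin{thm}\label{eqn}
The component $Z_k(\Lambda)$ consists of the $M\in X$ such that, for some $i\geq0$, we have $d(\Lambda,M)=\omega_{k-2i}$ and $M$ has depth $\geq i$.
\end{thm}

\begin{proof}
In our coordinates, Lemma \ref{DL} says the following.
\begin{itemize}
\item[$(*)$] If $(A,B)\in X$ and $A$ lies in a rational isotropic subspace of dimension at most $k$, then $(A,B)\in Z_k(\Lambda)$.
\end{itemize}

\emph{Step 1: the case $i=0$.} Let $M=(A,B)\in X$ with $\dim A=k$. If $A=\sigma A$, we use $(*)$. Otherwise $B$ and $\sigma B$ extend to a common alternating form on $T$. A unitary automorphism of $\Lambda$ congruent to $1$ modulo $\varpi$ makes this form zero. So in some apartment $M=\Lambda+\omega_k$ and $\tau M=\Lambda+\omega_k-\alpha_k$. Thus $M$ and the midpoint of $M,\tau M$ form a point of $\widetilde Z_{\alpha_k}(\Lambda)$. It follows that $Z_k(\Lambda)$ is the closure of $\{M\in X\mid d(\Lambda,M)=\omega_k\}$.

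\emph{Step 2: necessity.} By Step 1, a point $(A_0,B_0)\in Z_k(\Lambda)$ is the specialization of a $\K$-point $(A,B)$ of $X$ with $\dim A=k$. Let $\overline A$ be the reduction of $A_\cO$. For $\theta\in\K$ with $|\theta|\geq1$, let $F(\theta)\subset\overline A$ be the first entry of the specialization of $(A,\theta^{-1}B)$. By \eqref{lim}, $F(\theta)$ increases with $|\theta|$. Its values form a chain $A_0=F_0\subsetneq\dots\subsetneq F_i=\overline A$ of subspaces of even codimension.

By \eqref{len}, the pair $(A,\theta^{-1}B)$, $(\sigma A,\theta^{-1}\sigma B)$ has $l\leq2$. So does the pair of their specializations, whose first entries are $F(\theta)$ and $\sigma F(\theta^{1/p})$. For $1\leq t\leq i$ choose $\theta$ of minimal absolute value with $F(\theta)=F_t$. Then $|\theta|>1$, so $F(\theta^{1/p})\subset F_{t-1}$. Now \eqref{len} forces
\[
F(\theta^{1/p})=F_{t-1},\qquad\dim F_t/F_{t-1}=2,\qquad\sigma F_{t-1}\subset F_t .
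\]
Hence $\dim A_0=k-2i$ and $A_0+\dots+\sigma^iA_0\subset\overline A$. Since $\overline A+\sigma\overline A$ is isotropic, the depth is $\geq i$.

\emph{Step 3: sufficiency.} We use induction on $i$. Let $i\geq1$, and let $(A_0,B_0)\in X$ have depth $\geq i$ and $\dim A_0=k-2i$. Put $A_1:=A_0+\sigma A_0$. By $(*)$ we may assume that $A_1$ is not rational. Write $A_0$ as in \eqref{str}. The space $E:=R_0+\langle y_0,\dots,y_{v+i}\rangle$ is isotropic, and $\dim E\leq k-i+1<m$.

We claim that there are $u\in E^\perp\setminus A_1$ and $\varepsilon\in\{0,1\}$ with $\sigma u-\varepsilon u\in\F y_0$. If $\langle y_0,y_{v+i+1}\rangle=0$, take $u:=\sigma^{-1}y_0$ and $\varepsilon:=0$. Otherwise $E^\perp=\F y_0\oplus(E^\perp\cap\sigma E^\perp)$. Let $\Phi\colon E^\perp\to E^\perp$ be the projection onto the second summand, followed by $\sigma^{-1}$. It satisfies $\langle\Phi u,\Phi u'\rangle^p=\langle u,u'\rangle$. So the nilpotent part of $\Phi$ lies in the radical $E$ of $E^\perp$, and $E\neq E^\perp$. The bijective part is spanned by fixed vectors. A fixed vector $u\notin E$ satisfies the claim with $\varepsilon=1$.

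Put $A:=A_1\oplus\F u$ and $A':=A_0\oplus\F u$. Then $\sigma A'\subset A$, and $A+\dots+\sigma^iA\subset E+\F u$ is isotropic. Choose an alternating form $B_1$ on $A_1$ extending $B_0$ and $\sigma B_0$. For a linear form $\phi$ on $A_1$, extend $B_1$ to $A$ by $B(u,\cdot\,):=\phi$. Then $B=\sigma B$ on $\sigma A'$ if and only if
\[
\phi(a)^p=\varepsilon\phi(\sigma a)+B_1(\sigma u-\varepsilon u,\sigma a)\qquad\text{for all }a\in A_0 .
\]
On a rational basis of $R_0$ these equations have solutions in $\F$, and we fix one. We may then prescribe $\phi(y_v)=\theta$ arbitrarily, and solve successively for $\phi(y_{v-1}),\dots,\phi(y_0)$. This gives a family $(A,B_\theta)$ in $X$ of depth $\geq i-1$, which lies in $Z_k(\Lambda)$ by induction.

Let $\theta\to\infty$. For $t<v$ we have $|\phi(y_t)|\leq|\theta|^{1/p}$, so $\ker\phi\subset A_1$ specializes to $A_0$. The form $B_\theta$ is not integral, but the integral vectors of $\ker\phi$ pair integrally with $A_\cO$. By \eqref{lim} the limit is $(A_0,B_0)$.
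\end{proof}

For example, $Z_1(\Lambda)$ is the Fermat hypersurface $\langle y,\sigma y\rangle=0$ in $\P(T)$. For $n=4$ it is the Fermat surface of \cite{Oki}.

\subsection{Dimension of the intersections}

\begin{lem}\label{Yt}
In the projective space of a rational symplectic space of dimension $2c$, the equations $\langle y,\sigma^iy\rangle=0$ for $1\leq i\leq t$ define a variety $Y_t$ of pure dimension $2c-1-\min\{t,c\}$.
\end{lem}

\begin{proof}
If $t\geq c$, then $y,\dots,\sigma^cy$ are mutually orthogonal. They are therefore linearly dependent, and span a rational isotropic subspace. So $Y_t$ is the union of the projective spaces of the rational Lagrangians. If $t<c$, every component of $Y_t$ has dimension at least $2c-1-t$. Cutting it by $c-t$ further hypersurfaces gives a subset of $Y_c$, so equality holds.
\end{proof}

\begin{thm}\label{dimtwo}
Let $k\leq k'$, and suppose that $Z_k(\Lambda)$ and $Z_{k'}(\Lambda')$ meet. Then the dimension of their intersection is given by the formula of Theorem \ref{B} with $\kappa=d(\Lambda,\Lambda')$.
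\end{thm}

\begin{proof}
The conditions on $a$ and $g$ in Theorem \ref{B} are those of Proposition \ref{meet}. The indices $1,\dots,a$ lie outside the support of $\beta$. By the proof of Theorem \ref{prod}, all lattices in the intersection have a common $\tau$-stable orthogonal summand of rank $2a$. It is at distance $\omega_a$ from the corresponding summands of $\Lambda$ and $\Lambda'$. If $a=k$, the intersection is therefore a point. Otherwise Theorem \ref{eqn} allows us to replace $(m,k,k')$ by $(m-a,k-a,k'-a)$. So assume $a=0$. Then $m=b+c$ and $k+k'=b+2g$, and $k'<m$ gives
\begin{equation}\label{gk}
2g-k\leq c-1 .
\end{equation}

We may assume $\Lambda'=(R,0)$, where $R$ is rational of dimension $b$. Let $M=(A,B)\in X$. Put
\[
j:=\dim A,\quad e:=\dim(A\cap R),\quad u:=j-e,\quad\rho:=\rk(B|_{A\cap R}),\quad j':=j+b-2e+\rho .
\]
By \eqref{len} and Theorem \ref{eqn}, $M$ lies in the intersection if and only if $A\perp R$, $j\leq k$, $j'\leq k'$, and $M$ has depth $\geq t:=\hf\max\{k-j,k'-j'\}$. Since $j+j'=2u+b+\rho$, we then have $u\leq g$. We divide the intersection into finitely many pieces of two kinds.

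\emph{Case 1: $A+R$ is not rational.} Write $A$ as in \eqref{str}. Then $y_0,\dots,y_v$ are independent modulo $R+R_0$. Hence $A\cap R=R_0\cap R$ and $u=f+v\geq1$, where $f:=\dim R_0-e$. Fix $v$, $R_0$ and the rational form $B|_{R_0}$. There are finitely many choices, and they determine $j$, $j'$ and $t$.

The depth condition says that the image of $y_0$ in $(R+R_0)^\perp/(R+R_0)$ lies in $Y_{v+t}$. This symplectic space has dimension $2(c-f)$. The lift of $y_0$ modulo $R_0$ has $b-e$ parameters. The form $B$ is determined by the free parameters $B(y_0,\cdot\,)|_{R_0}$ and $B(y_0,y_i)$ for $0<i<v$, of which there are $j-1$. By Lemma \ref{Yt}, the piece is empty or has dimension
\begin{equation}\label{d1}
b+2c-2-f-\min\{t,c-u\}.
\end{equation}
It is non-empty if $u<c$, since $y_0$ can be a general vector of a rational Lagrangian containing $R+R_0$.

\emph{Case 2: $R_1:=A+R$ is rational.} The depth condition is automatic. Fix $R_1$, $j$ and $\rho$. The pairs $(A,B)$ with these invariants form one orbit $O$ of the connected $\F_p$-group
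\[
\{\gamma\in\GL(R_1)\mid\gamma R=R\}\ltimes\{\text{alternating forms on $R_1$ vanishing on }R\times R\}.
\]
This group preserves \eqref{len}. By the Lang map, $\dim(O\cap X)$ is the dimension of the set of $(A',B')\in O$ with $l\leq2$ relative to a fixed $(A,B)\in O$.

Those with $A'=A$ form a set of dimension at most $\max\{2j-3,0\}\leq k+k'-1$. The others are given by a hyperplane $A^-\subset A$, a line $A'/A^-\neq A/A^-$ in $R_1/A^-$, and an extension $B'$ of $B|_{A^-}$. These data have
\[
(j-1)+(b-e)+(j-1)=(j+j'-1)+(e-\rho-1)
\]
parameters. Let $N$ be the radical of $B|_{A\cap R}$, of dimension $e-\rho$. The locus $A^-\supset N$ has codimension $e-\rho$. Off this locus, $A'=A^-\oplus\F a'$ with $a'\in R$. Then $(A',B')\in O$ if and only if $B'(a',\cdot\,)$ vanishes on $N\cap A^-$, which amounts to $e-\rho-1$ independent linear conditions. Therefore
\begin{equation}\label{d2}
\dim(O\cap X)\leq k+k'-1=b+2g-1,
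\end{equation}
with equality if $j=k$, $j'=k'$ and $\rho<e<b$.

It remains to take the maximum. Suppose that $g=0$ or $g\geq c$. If $g=0$, then Case 1 does not occur. If $g\geq c$, then \eqref{d1} is less than $b+2g-1$. In Case 2 take $u:=\min\{g,c\}$, $j:=k$ and $\rho:=2(g-u)$, so that $j'=k'$. The numbers $e-\rho=b+u-k'$ and $b-e=b+u-k$ are positive, because $b+u$ equals $k+k'$ or $m$. So equality holds in \eqref{d2}.

Suppose that $0<g<c$, and put $t_0:=\max\{0,g-k\}$. By \eqref{gk} and $g<c$ we have $b+2g-1\leq b+2c-2-t_0$. In Case 1 we have $j'\leq k+b$, so $t\geq t_0$. Also $c-u\geq t_0$, because $u\leq\min\{g,k\}$. Hence \eqref{d1} is at most $b+2c-2-t_0$. Now take $f:=0$, $u:=\min\{g,k\}$, $e:=k-u$ and $\rho:=0$; here $e\leq b$ because $k\leq k'$. Then $j=k$ and $t=g-u=t_0<c-u$, so this bound is attained.
\end{proof}

\section{Intersections of components, II}\label{int2}

We return to arbitrary signature and to the notations of Section \ref{int1}.

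\begin{thm}\label{small}
The assertions (ii) and (iii) of Theorem \ref{A} hold for $Z\cap Z'$.
\end{thm}

\begin{proof}
If $\beta=0$, then $Z\cap Z'=\{x\}$ by Theorem \ref{prod}. By the same theorem we may assume that $I$ is connected. If $I$ is not essential, say $\nu$ is orthogonal to $I$, then $U_z\cap G^I$ fixes $x$. So $Z^I$ is a point by Lemma \ref{face}, and hence so is $Z\cap Z'$.

Let $I$ be essential. We show that $Z\cap Z'\cong\P^1$ in the two cases listed in Theorem \ref{A} (iii). In all other cases we show that it contains a surface or two distinct lines, and a surface in case (I).

\emph{Step 1: $I=\{i\}$.} Both $\nu$ and $\nu'$ pair to $1$ with the coroot of $\alpha_i$. Since $\kappa$ is dominant, we get $\beta=\alpha_i$ and $\alpha_i(\kappa)=0$. So $G^I_z=G^I_{z'}$, and both faces lie in $G_z^Ix\cong\P^1$. They are equal to it. If $i<\ell$, this is because $i$ is a peak, so that $U_z\cap G^I$ fixes $y$. If $i=\ell$, it follows from Proposition \ref{pts}.

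\emph{Step 2: $\#I\geq2$ and $\ell\in I$, in case (II) or (III).} By Proposition \ref{pts}, each edge in the set $\Sigma$ of Proposition \ref{meet} gives a line in $Z\cap Z'$. Choose fundamental weights $\phi$ and $\phi'$ occurring in $\nu$ and $\nu'$, with indices $k,k'\in I$. Take $k\neq k'$ if possible, and assume $k\leq k'$ by symmetry. The weight $\kappa_0:=\phi+\phi'-\ep_k$ is dominant, and $\ep_k=\alpha_k+\dots+\alpha_\ell$ is supported on $I$. By \eqref{sum} we can write
\[
\kappa=\eta+\eta'+\kappa_1,\qquad\eta\in\Pi(\nu-\phi),\quad\eta'\in\Pi(\nu'-\phi'),\quad\kappa_1\in\Pi(\kappa_0).
\]
If $k=k'$, then $\nu-\phi$ and $\nu'-\phi'$ are orthogonal to $I$, and we take for $\kappa_1$ the dominant weight $2\phi-\beta$. The set $\Sigma$ contains $\eta+\Sigma_1$, where $\Sigma_1:=\Pi(\phi)\cap(\kappa_1+\Pi(\phi'))$. To count the edges of $\Sigma_1$ we may assume that $\kappa_1$ is dominant.
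\begin{itemize}
\item Let $k=k'=\ell$. Then $\kappa_1=\omega_{\ell-\#I}$, and $\Sigma_1$ is the vertex set of a cube of dimension $\#I$.
\item Let $k<k'=\ell$. Then $\kappa_1=\omega_a+\hf\omega_\ell$ with $a<k$. The set $\Sigma_1$ contains $\omega_a$ and all $\omega_a+\ep_i$ with $a<i\leq\ell$.
\item Let $k'<\ell$. Then $\kappa_1=(2^a,1^b,0,\dots,0)$ with $a<k$ and $2a+b<k+k'$. If $b\geq2$, put $e:=\min\{k-a,b\}$. Then $\Sigma_1$ contains $\omega_a+\sum_{i\in S}\ep_i$ for all $S\subset\{a+1,\dots,a+b\}$ with $e$ or $e-1$ elements. If $a+b<k'$, then $\Sigma_1$ contains $\omega_a$ and $\omega_a\pm\ep_\ell$.
\end{itemize}
We obtain two distinct edges unless $k=k'<\ell$, $a=k-1$ and $b=1$. In that case $\beta=\ep_k$, and both $\nu$ and $\nu'$ have exactly $k$ non-zero entries. In particular $n$ is odd, and we are in the second case of Theorem \ref{A} (iii).

Here $\Sigma$ contains the edge $\{\nu-\ep_k,\nu\}$, and we show that its line is all of $Z\cap Z'$. In the building of $G^I$, the images of $z$ and $z'$ are special vertices at distance $\omega_1$. Any other point $x'$ of $Z^I\cap Z'^I$ is at distance $\omega_1$ from both. Suppose that the segments from $z$ to $z'$ and to $x'$ had different midpoints. They would then form an angle of at least $\pi/2$ at $z$, and the CAT(0) inequality would put $x'$ at Euclidean distance at least $\sqrt2$ from $z'$. So the midpoints coincide, and $x'$ lies on the line.

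\emph{Step 3: $\#I\geq2$, and $\ell\notin I$ or we are in case (I).} Both words have peaks in $I$. By Lemma \ref{del} we may shrink $Z$ and $Z'$ so that both words are of the form $w(S)$ with $S\subset I$. To do so, move $z$ by $\omega_a$, or $z'$ by $-\omega_a$, for each deleted peak $a$. This keeps $\kappa$ dominant and does not change $\beta$.

We next reduce to words with one peak each. If either word has more, then after exchanging $Z$ and $Z'$ if necessary we can choose peaks $k$ of $w$ and $k'$ of $w'$ such that $k<k'$ and no peak of either word exceeds $k'$. Let $a_1,\dots,a_q$ be the other peaks of the two words, and put
\[
\kappa_0:=\nu+\nu'-\textstyle\sum_i\omega_{a_i}-(\alpha_k+\dots+\alpha_{k'}).
\]
This is $\omega_{k-1}+\omega_{k'+1}$ plus a non-negative multiple of $\hf\omega_\ell$, and $\kappa\in\Pi(\kappa_0+\sum\omega_{a_i})$. By Lemma \ref{gale} we have $\kappa=\kappa_1+\sum\eta_i$ with $\kappa_1\in\Pi(\kappa_0)$ and $\eta_i\in W\omega_{a_i}$. We delete the peaks $a_i$ one at a time by Lemma \ref{del}, moving $z$ by $\eta_i$ or $z'$ by $-\eta_i$. The new distance is $\kappa_1^+$, so the support of the new $\beta$ contains $k,\dots,k'$. If $\ell\notin I$, then $|\kappa_1^+|_\ell\geq|\kappa|_\ell-\sum a_i=|\kappa_0|_\ell$, so $\ell$ is still outside the support.

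Thus we may assume that $w$ and $w'$ have single peaks $k\leq k'$, that these lie in $I$, and that $\#I\geq2$. Up to a multiple of $\hf\omega_\ell$ we have $\kappa=(2^a,1^b,0^c)$ with $a<k$. If $\ell\in I$, then we are in case (I), with $g\geq1$ and $b+c\geq2$. Theorem \ref{dimtwo} gives $\dim(Z\cap Z')\geq2$.

If $\ell\notin I$, then $2a+b=k+k'$, $I=\{a+1,\dots,a+b-1\}$ and $G^I\cong\SL_b$. The points $z$ and $z'$ have the same image in the building of $G^I$. Both faces lie in the Grassmannian $G^I_zx$, and inside it in the variety of subspaces $A\subset\F^b$ with $\dim A/(A\cap\sigma A)\leq1$. This variety has dimension $b-1$ and is irreducible by \cite{BR}. By Lemma \ref{face} and the count in Lemma \ref{dim}, applied to $U_z\cap G^I$, both faces have dimension $(b-2)+1$. So they coincide, and $\dim(Z\cap Z')=\#I\geq2$.
\end{proof}

\begin{prop}\label{count}
Let $z$ be a center and $\kappa$ a dominant weight, with $\kappa\in\Z^\ell$ in case (II). There are exactly $\mathsf N(\kappa)$ points $z'\in\cB^\tau$ with $d(z,z')=\kappa$.
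\end{prop}

\begin{proof}
These points form the $G_z^\tau$-orbit of $z':=z+\kappa$. Counting half-apartments gives $\dim G_z/G_{z,z'}=\sum(n+1-2i)\kappa_i$. For a connected affine group $H$ over $\F_p$, the ratio $\#H(\F_p)/p^{\dim H}$ depends only on the isogeny class of its reductive quotient. For $G_z$ this quotient is $\mathrm{Sp}_{2m}$ or $\mathrm{SO}_{2m+1}$ in cases (I), (III), and the non-split $\mathrm{SO}_{2m}$ in case (II). The ratio is $\psi_m$. For $G_{z,z'}$ the quotient is the Levi subgroup centralizing $\kappa$. It is the product of $\prod_{c>0}\GL_{m_c}$ with a group of the same kind of rank $m_0$, and the ratio is $\psi_{m_0}\prod_{c>0}\varphi_{m_c}$.
\end{proof}

\section{Supersingular loci of unitary Shimura varieties}\label{glob}

By the uniformization theorem \cite[Theorem 6.30]{RZ} and Proposition \ref{dieu}, $\sS_K^{\si}$ is a finite disjoint union of quotients $\Gamma\backslash X$. Each $\Gamma$ is a discrete cocompact subgroup of $\mathrm U(V)(\Q_p)$. It consists of the rational points of an inner form of $\mathbf G$ which preserve $X$ and lie in a given conjugate of $K^p$. The action of $\Gamma$ preserves $d$ and commutes with $\tau$, so it preserves the types of components. This defines the type of a component of $\sS_K^{\si}$.

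\begin{lem}\label{level}
For every $D>0$ there is an open subgroup $K_1^p\subset K^p$ with the following property. At every level contained in $K_1^p$, each element $\neq1$ of each group $\Gamma$ moves every point of $\cB^\tau$ by a Euclidean distance greater than $D$.
\end{lem}

\begin{proof}
At level $K^p$, each $\Gamma$ acts properly and cocompactly on $\cB^\tau$. So only finitely many of its conjugacy classes move some point by at most $D$. Since $\Gamma$ embeds in a conjugate of the profinite group $K^p$, there is an open normal subgroup $K_1^p\subset K^p$ whose corresponding conjugates avoid all these classes except $\{1\}$. A group occurring at a smaller level is conjugate to a subgroup of the intersection of some $\Gamma$ with the corresponding conjugate of $K_1^p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
There is a constant $D_0$ such that every component of $X$ lies within distance $D_0$ of its center. Apply Lemma \ref{level} with $D=4D_0$. Let $Z$ be a component of $X$ above $C$. The components which meet $Z$ have their centers within $2D_0$ of that of $Z$. So no two of them are $\Gamma$-equivalent, and $Z$ is disjoint from its translates. Hence passing to images is a bijection from the components $Z'$ meeting $Z$ to the components $C'$ meeting $C$, and $Z\cap Z'\cong C\cap C'$. We put $C'$ in the class $(w',d(z,z'))$, where $Z=Z_w(z)$ and $Z'=Z_{w'}(z')$.

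Now Theorem \ref{A} (i) follows from Theorem \ref{irr} and Propositions \ref{con}, \ref{meet} and \ref{count}. Theorem \ref{A} (ii) and (iii) follow from Theorem \ref{small}, and Theorem \ref{B} follows from Theorem \ref{dimtwo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $n=4$ and $s=2$ the only word is $\alpha_1$, and $\kappa\in\{(2,0),(1,1),(0,0)\}$. The first value gives a point, the second a line, and the third $C$ itself. We have
\[
\mathsf N(2,0)=p^6\,\frac{1-p^{-4}}{1-p^{-1}}=p^3(p+1)(p^2+1),\qquad
\mathsf N(1,1)=p^4\,\frac{1-p^{-4}}{1-p^{-1}}=p(p+1)(p^2+1).
\]
By \cite[Lemma 7.1 and Section 8]{Oki}, the second basic locus is uniformized in the same way by the space $X$ for $n=4$ and $s=1$. This is case (II), with $\ell=1$ and $\nu_w=\hf\ep_1$. The only non-zero $\kappa$ is $\ep_1$, and $\mathsf N(\ep_1)=p^3(1+p^{-2})=p(p^2+1)$.
\end{proof}

\end{document}
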